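\documentclass{amsart}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\tr}{tr}

\title{Pryms of abelian coverings of odd degree in arbitrary genus}
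\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H40, 14H30, 14H42, 14K12}
\keywords{Prym variety, Prym map, coverings of curves, theta functions}

\begin{document}

\begin{abstract}
We prove the global Prym--Torelli theorem for unramified $G$-coverings of arbitrary curves of genus $g\geq2$, where $G$ is any non-cyclic abelian group of odd order other than $9$, $25$, $27$ or $49$. For the five remaining groups, among them $\ZZ_3\times\ZZ_3$, the Prym variety determines the covering whenever the Clifford index of the base curve is not $1$ or $2$, and the Prym map is generically injective in every genus.
\end{abstract}
\maketitle

\section{Introduction}

The Prym--Torelli problem asks whether a covering of curves is determined by its polarised Prym variety. For unramified cyclic coverings of degree $2$ or $3$ this is true for a general covering of large genus, but it fails for special ones \cite{Don,Fab}. In this paper we show that for most abelian Galois groups of odd order and rank at least two it never fails.

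We work over $\CC$. Let $G$ be a finite abelian group and let $f:X\to C$ be a connected unramified Galois covering with group $G$ of a smooth curve of genus $g\geq2$. Its Prym variety is $P(f)=(\ker\Nm_f)^0\subset JX$, with the restricted polarisation $\Theta_P$. We write $\cR_g^G$ for the moduli space of such coverings, that is, of pairs $(C,\ker f^*)$, and $\cP_g^G$ for the Prym map $[f]\mapsto(P(f),\Theta_P)$.

Bor\'owka and Shatsila \cite{BS25} proved that $\cP_2^{\ZZ_3\times\ZZ_3}$ is injective, and that $\cP_2^G$ is generically finite for every non-cyclic $G$. Klein coverings of hyperelliptic curves of genus $2$ and $3$ are studied in \cite{BO19,BO26}, and injectivity for many cyclic coverings of hyperelliptic curves is shown in \cite{BNOS,Sha}. For arbitrary base curves, it is proved in \cite{BS26} that $\cP_g^{\ZZ_n}$ is generically injective when $n\geq3$ and $g\geq7$, and global injectivity is raised there as an open question. Our main result is global and puts no condition on the base curve.

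\begin{thm}[Theorem \ref{main}]\label{intro1}
Let $G$ be a non-cyclic abelian group of odd order, different from
\begin{equation}\label{five}
\ZZ_3^2,\qquad \ZZ_5^2,\qquad \ZZ_7^2,\qquad \ZZ_3^3,\qquad \ZZ_3\times\ZZ_9 .
\end{equation}
Then $\cP_g^G$ is injective for every $g\geq2$. For $g\geq3$ the same holds for cyclic groups of odd order $n_1n_2$ with $n_1\geq9$ and $n_2\geq5$.
\end{thm}

Let us outline the proof. As in \cite{BS25}, the polarisation determines the action of $G$ on $P$. Fay's identities then show that each point of $X$ gives third order linear differential equations satisfied at the origin by all theta functions of $(P,\Theta_P)$. If a second covering $X'\to C'$ has the same Prym variety, the equations coming from $X'$ are therefore satisfied by the theta function of $JX$. We take their residues along the intersection of two translates of the theta divisor of $C$. What results is a statement about finite configurations of points, namely the images of one general divisor of a Prym-canonical system in the other Prym-canonical spaces. An argument with cross-ratios shows that, unless all these configurations are self-associated, the Prym-canonical images of $C$ and $C'$ coincide.

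The non-degeneracy condition holds when the base curve has Clifford index at least $3$. After replacing $C$ by a suitable intermediate curve $X/H$, only bielliptic curves $X$ are left. We treat those using the points of high multiplicity on their theta divisors.

The method of \cite{BS25,BNOS,Sha} needs a lift of the hyperelliptic involution, and we use it only for hyperelliptic $C$. The method of \cite{BS26} is infinitesimal and sees only general coverings. Recovering a curve from a family of linear relations among theta functions is an idea of Gunning \cite{Gun}. We also borrow the use of extensions from Green and Lazarsfeld \cite{GL} (compare \cite{BS26}), and the differentiation of sections along a curve from the theory of Seshadri constants \cite{EKL}.

In the last section we turn to the groups \eqref{five}. For $G=\ZZ_3\times\ZZ_3$ and $g=2$ the following result is the main theorem of \cite{BS25}.

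\begin{thm}[Theorem \ref{small}]\label{intro2}
Let $G$ be any non-cyclic abelian group of odd order and let $g\geq2$.
\begin{enumerate}
\item If $C$ is hyperelliptic or $\Cliff(C)\geq3$, then every $G$-covering of $C$ is the only point of its fibre of $\cP_g^G$.
\item The map $\cP_g^G$ is injective on a dense open subset of $\cR_g^G$.
\end{enumerate}
\end{thm}

For the five groups \eqref{five} we do not know whether two coverings of curves of Clifford index $1$ or $2$ can have the same Prym variety. Groups of even order are not considered here.

\section{Preliminaries}

Throughout, $G$ is abelian of odd order $n>1$, $f:X\to C$ is an unramified $G$-covering, $P=P(f)$, $K=K_C$ and $h=g-1$. Line bundles are written additively. We identify the character group $\hG$ with $\ker f^*\subset JC$. Then
\[
H^0(K_X)=\bigoplus_{a\in\hG}V_a,\qquad V_a=H^0(C,K+a),\qquad T_a:=V_a^*.
\]
The tangent spaces of $f^*JC$ and $P$ are $T_0$ and $T_P=\bigoplus_{a\neq0}T_a$, and $\dim T_a=h$ for $a\neq0$. A point $x\in X$ and a local coordinate at $f(x)$ give an evaluation vector $v(x)=\sum v_a(x)$, with $v_a(\sigma x)=a(\sigma)v_a(x)$ for $\sigma\in G$. The point $[v_a(x)]$ is the image of $f(x)$ under $|K+a|$. When scalars do not matter, we also write $v_a(x)$ for $x\in C$.

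We first recover the group, following \cite[Proposition 3.1]{BS25} and \cite[Proposition 2.1]{BNOS}.

\begin{lem}\label{group}
Let $\Gamma$ be the group of automorphisms of $(P,\Theta_P)$ that are trivial on the kernel of the polarisation. If $C$ is not hyperelliptic, then $\Gamma=G$. Otherwise $\Gamma\setminus G$ consists of the $n$ involutions $-j$, where $j$ runs over the lifts of the hyperelliptic involution.
\end{lem}

\begin{proof}
The kernel of the polarisation is $P\cap f^*JC$. Hence $\Gamma$ is the group of polarised automorphisms of $JX$ that are the identity on $f^*JC$. By the Torelli theorem, each of them is $\pm j$ with $j\in\Aut(X)$, and then $\Nm_f\circ j=\pm\Nm_f$. So the class of $f(jx)\mp f(x)$ does not depend on $x$. With the upper sign we get $j\in G$, as no non-zero translation preserves an Abel--Jacobi curve. With the lower sign $C$ is hyperelliptic and $j$ lifts its involution.

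The hyperelliptic involution acts as $-1$ on $H_1(C,\ZZ)$, so it does lift, and its lifts act on $G$ by inversion. One lift has a fixed point, hence is an involution, and then so are all the others.
\end{proof}

Thus $G$ is the set of elements of odd order in $\Gamma$. An isomorphism of polarised Prym varieties therefore identifies the two Galois groups, and either both base curves are hyperelliptic or neither is.

\begin{defn}
A non-zero $\chi\in JC$ is \emph{regular} if $|K+\chi|$ is base point free and the monodromy group of its general divisor is the full symmetric group.
\end{defn}

\begin{lem}\label{regular}
Let $C$ be non-hyperelliptic and $0\neq\chi\in JC$.
\begin{enumerate}
\item The system $|K+\chi|$ has a base point if and only if $\chi=p-q$, and then it equals $p+|K-q|$. If $C$ is not trigonal, $\chi$ and $2\chi$ are not both of this form.
\item If $g\geq4$ and there is no base point, then $\chi$ is regular, unless $\chi\in\pi^*JE$ for a double covering $\pi:C\to E$ of an elliptic curve, or $g=4$ and $K+\chi$ is twice a $g^1_3$.
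\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from Riemann--Roch, and $2(p-q)\sim r-s$ gives a $g^1_3$. For (2), a birational system has full monodromy \cite[III.1]{ACGH}. The image of $C$ has degree at least $g-2$, so otherwise the map has degree $2$, or $g=4$ and it is a triple covering of a conic. In degree $2$ the normalisation of the image has a line bundle of degree $h\geq3$ with exactly $h$ sections, so it is elliptic. Both $K+\chi$ and $K$ are pulled back from it.
\end{proof}

We will compare two coverings in the following setting.
\begin{itemize}
\item[(S)] We have $n\geq9$, and $f:X\to C$, $f':X'\to C'$ are $G$-coverings of non-hyperelliptic curves of genus $g$ whose polarised Prym varieties are $G$-equivariantly identified.
\end{itemize}
For $a\neq0$ the spaces $V_a$ and $T_a$ are then common to both coverings. In particular, $v_a(x)\in T_a$ is also defined for $x\in X'$.

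Fix a theta characteristic $\kappa$ on $C$. Let $\vartheta$ be the canonical theta function \cite[Chapter 3]{BL} on $T_0\oplus T_P$ with divisor $\{L\in JX:h^0(L+f^*\kappa)>0\}$, and define $\vartheta'$ on $T_0'\oplus T_P$ in the same way. Since $h^0(f^*M)=\sum_ah^0(M+a)$, the function $\vartheta$ is not identically zero on $T_0$. Its divisor is $G$-invariant, so it is $G$-invariant itself. Hence its first derivatives in directions of $T_P$ vanish on $T_0$.

\begin{lem}\label{span}
In setting \textup{(S)}, the functions $\vartheta(z+\cdot)$, $z\in T_0$, and the functions $\vartheta'(z'+\cdot)$, $z'\in T_0'$, span the same space of functions on $T_P$.
\end{lem}

\begin{proof}
Since $T_0\perp T_P$, the functions $\vartheta(z+\cdot)$ are canonical theta functions for a single line bundle on $P$. Every element of the kernel of $\Theta_P$ lies in $f^*JC$, so their span is stable under the theta group. That representation is irreducible \cite[Chapter 6]{BL}, so they span all sections.

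It remains to compare the semicharacters $\rho$ and $\rho'$ of the two line bundles. Both are $G$-invariant with values $\pm1$, so $\delta=\rho/\rho'$ is an invariant character $H_1(P,\ZZ)\to\{\pm1\}$. As $n$ is odd, $\delta(\lambda)=\delta(\lambda)^n=\delta(\sum_\sigma\sigma\lambda)=\delta(0)=1$.
\end{proof}

For $z\in T_0$ with $\vartheta(z)\neq0$, let $\Psi_z$ be the third derivative of $\log\vartheta$ at $z$. It is a $G$-invariant symmetric trilinear form. Given $v=\sum v_a$ and $a,b,c\in\hG$ with $a+b+c=0$, put
\[
R(a,b,c)=\Psi_z(v_a,v_b,v_c)-\Psi_z(v_{-a},v_{-b},v_{-c}).
\]
This is zero if one of $a,b,c$ is zero, so $R$ depends only on the component of $v$ in $T_P$.

\begin{lem}\label{cubic}
In setting \textup{(S)}, let $v=v(x)$ with $x\in X$ or $x\in X'$. Then for each $z$ there is an odd function $r:\hG\to\CC$ such that $R(a,b,c)=r(a)+r(b)+r(c)$.
\end{lem}

\begin{proof}
For a line bundle $L$ on $X$ with $h^0(L)=h^1(L)=0$, the Szeg\H{o} kernel $S(x,y)$ is the unique section of $L\boxtimes(K_X-L)$ whose only pole is a simple pole with residue $1$ on the diagonal. Let $\partial_x$ be the derivative with respect to $L$ in the direction $v(x)$. For distinct points, Fay's identities \cite[Proposition 2.10, Corollary 2.12]{Fay} read
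\[
S(x,y)S(y,x)=-\partial_x\partial_y\log\vartheta+c_1(x,y),\qquad
\pm\partial_wS(x,y)=S(x,w)S(w,y)+c_2(x,y,w)S(x,y),
\]
where $c_1,c_2$ do not depend on $L$ and $c_2$ is skew in $x,y$. Differentiating the first identity gives, with a universal sign,
\begin{equation}\label{fay}
\pm\partial_x\partial_y\partial_w\log\vartheta=S(x,y)S(y,w)S(w,x)+S(x,w)S(w,y)S(y,x).
\end{equation}

Let $x\in X$ and let $L=f^*M$ correspond to $z$. In trivialisations pulled back from $C$ the kernel $S$ is $G$-invariant. Since $G$ is abelian, $S(\alpha x,\beta x)=S(\beta^{-1}x,\alpha^{-1}x)$. By \eqref{fay}, the function
\[
\Psi_z(\alpha v,\beta v,\gamma v)-\Psi_z(\alpha^{-1}v,\beta^{-1}v,\gamma^{-1}v)=\sum_{a+b+c=0}a(\alpha)b(\beta)c(\gamma)R(a,b,c)
\]
vanishes when $\alpha,\beta,\gamma\in G$ are distinct. It is symmetric, invariant under simultaneous translation and odd under inversion, so it also vanishes for $\alpha=\beta=\gamma$. Hence it equals $\delta_{\beta\gamma}u(\alpha/\beta)+\delta_{\gamma\alpha}u(\beta/\gamma)+\delta_{\alpha\beta}u(\gamma/\alpha)$ for an odd function $u$. Fourier inversion gives the claim for $x\in X$.

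The existence of $r$ is a system of linear equations with constant coefficients on the numbers $\vartheta(z)R(a,b,c)$. On $T_P$ the form $\vartheta(z)\Psi_z$ is the third derivative of $\vartheta(z+\cdot)$ at the origin, so these equations are linear conditions on the function $\vartheta(z+\cdot)$. For $x\in X'$ they hold for all $\vartheta'(z'+\cdot)$, by what we have just shown. They hold for $\vartheta(z+\cdot)$ by Lemma \ref{span}.
\end{proof}

We now express this in terms of finite sets of points. Fix $\chi\in\hG$ that is regular on $C$, and a general $\omega\in V_\chi$. Let $\Sigma\subset C$ be its $2h$ zeros, and let $\Sigma'\subset C'$ be its zeros other than a possible base point. A \emph{half} is a subset $D\subset\Sigma$ with $h$ elements, and $D^c$ is its complement. As $\omega$ varies, the monodromy is fully symmetric on $\Sigma$ and transitive on $\Sigma'$.

For $\xi\neq\chi$, restriction embeds $V_\xi$ in $\CC^\Sigma$, after trivialising the fibres. Some half imposes independent conditions on $V_\xi$, so by monodromy every half does. For $\xi=0$ this says that $h^0(D)=1$. For $\xi\neq0,\chi$ it says that the Pl\"ucker coordinates $p_D$ of $V_\xi\subset\CC^\Sigma$ are all non-zero. In other words, the image $\Sigma_\xi$ of $\Sigma$ in $\PP(T_\xi)$ is in linearly general position. We regard $\Sigma_\xi$ as a configuration labelled by $\Sigma$, and write $\simeq$ for projective equivalence.

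By the residue theorem, $V_\xi$ and $V_{\chi-\xi}$ are the annihilators of each other for the pairing $\sum_{p\in\Sigma}\Res_p(st/\omega)$. Thus $\Sigma_{\chi-\xi}$ is the Gale transform of $\Sigma_\xi$ (see \cite{EP}), with Pl\"ucker coordinates $\pm p_{D^c}$. For each half $D$ the bilinear form
\[
B_D^\xi(s,t)=\sum_{p\in D}\Res_p\frac{st}{\omega},\qquad s\in V_\xi,\ t\in V_{\chi-\xi},
\]
is non-degenerate, with inverse in $V_\xi\otimes V_{\chi-\xi}$. For $\eta\in T_\xi\otimes T_{\chi-\xi}$ put $\epsilon_\eta(D)=\langle(B_D^\xi)^{-1},\eta\rangle$. A point $x$ of $C$ or $C'$ gives tensors
\[
\eta_\xi(x)=v_\xi(x)\otimes v_{\chi-\xi}(x),
\]
defined up to a factor independent of $\xi$. For $p\in\Sigma$ the function $\epsilon_{\eta_\xi(p)}$ does not depend on $\xi$: its value is plus or minus the derivative of $\omega$ at $p$, according to whether $p\in D$ or not. The points of $\Sigma'$ share this independence.

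\begin{prop}\label{residue}
Assume \textup{(S)}, and let $\chi$ be regular on $C$, and also on $C'$ if $g=3$. For $x\in\Sigma'$, the function $\epsilon_{\eta_\xi(x)}$ does not depend on $\xi\in\hG\setminus\{0,\chi\}$.
\end{prop}

\begin{proof}
\emph{Step 1: a limit of $R$.} For $M\in\Pic^h(C)$ let $S_a$ be the Szeg\H{o} kernel of $M+a$, and let $\theta_a$ be a local equation of the divisor $\{h^0(M+a)>0\}$. The Szeg\H{o} kernel of $f^*M$ is $\frac1n\sum f^*S_a$. By \eqref{fay}, up to a constant, the component of $\Psi_z$ in $V_{-\chi}\otimes V_\xi\otimes V_{\chi-\xi}$ is
\begin{equation}\label{component}
\sum_{e\in\hG}\bigl(S_e(u,w)S_{e+\chi-\xi}(w,y)S_{e+\chi}(y,u)+S_e(u,y)S_{e+\xi}(y,w)S_{e+\chi}(w,u)\bigr)
\end{equation}
in the variables $(u,y,w)$, and similarly for all other triples. The product $\theta_aS_a$ is holomorphic in $M$. Where $h^0(M+a)=1$, it equals $s_a\otimes t_a$, with $s_a$ and $t_a$ generating $H^0(M+a)$ and $H^0(K-M-a)$.

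Let $M$ tend to $M_0=D-\chi$ for a half $D$. We have $h^0(M_0)=h^0(M_0+\chi)=1$, and $h^0(M_0+a)=0$ for all other $a$. The sections $s_\chi$ and $t_0$ have divisors $D$ and $D^c$, so we may assume $s_\chi t_0=\omega$. Put $\omega^*=s_0t_\chi\in V_{-\chi}$. For $v=v(x)$, the function $\theta_0\theta_\chi R$ has a finite limit $\overline R$, to which only products containing both $S_0$ and $S_\chi$ contribute. In particular, $\overline R$ vanishes on triples with no entry $\pm\chi$.

The term $e=0$ of \eqref{component} contributes $\omega^*\otimes N$, where
\[
N(y,w)=t_0(w)S_{\chi-\xi}(w,y)s_\chi(y)+t_0(y)S_\xi(y,w)s_\chi(w).
\]
The poles on the diagonal cancel, so $N\in V_\xi\otimes V_{\chi-\xi}$. We have $N(p,q)=0$ for distinct $p,q\in D$, and $-N(p,p)$ is the derivative of $\omega$ at $p\in D$. Hence $N=-(B_D^\xi)^{-1}$. Every surviving term for the opposite triple contains the factor $v_\chi(\omega)=0$. If $m$ of the entries $-\chi,\xi,\chi-\xi$ are equal to $-\chi$, we therefore get
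\begin{equation}\label{limit}
\overline R(-\chi,\xi,\chi-\xi)=c\,m\,v_{-\chi}(\omega^*)\,\epsilon_{\eta_\xi(x)}(D),
\end{equation}
with $c\neq0$ independent of $\xi$.

\emph{Step 2: the left side of \eqref{limit}.} By Lemma \ref{cubic}, $\overline R(a,b,c)=r(a)+r(b)+r(c)$ with $r$ odd. We claim that $r$ vanishes outside $\pm\chi$.

If $\chi$ generates $\hG$, write $r_k=r(k\chi)$. Then $r_{k+2}=r_k+r_2$ for $2\leq k\leq n-4$, and $r_6=2r_3$. So $r_k=kr_2/2$ for $2\leq k\leq n-2$, and $r_{n-2}=-r_2$ gives $r_2=0$.

Otherwise take $a\notin\langle\chi\rangle$ and sum $\overline R(a,b,-a-b)$ over $b$. The sum is $nr(a)$ and only four terms can be non-zero, which gives
\[
(n-4)\,r(a)=-2r(a+\chi)-2r(a-\chi).
\]
Since $n-4>4$, the maximum of $|r|$ outside $\langle\chi\rangle$ is zero. For $a\in\langle\chi\rangle\setminus\{\pm\chi\}$ and $b\notin\langle\chi\rangle$ we then get $r(a)=r(a+b)-r(b)=0$.

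Thus the left side of \eqref{limit} is $m\,r(-\chi)$, and it remains to show that $\omega^*(x)\neq0$.

\emph{Step 3.} The product $\omega\omega^*=(s_0t_0)(s_\chi t_\chi)$ is the product of the canonical forms vanishing on $D^c$ and on $D$. So $[\omega^*]$ depends only on the partition $\{D,D^c\}$. The stabiliser of $x$ in the monodromy group acts on $\Sigma$ through a subgroup of index dividing $|\Sigma'|\leq2h$, where $|\Sigma'|=4$ if $h=2$. Such a subgroup is the symmetric group, the alternating group, a point stabiliser, or $\mathrm{PGL}_2(\mathbb F_5)$ acting on six points. Each of these is transitive on the partitions. So if $\omega^*(x)=0$ for one pair $(D,x)$, it holds for all pairs, and $\omega^*$ vanishes on $\Sigma'$.

If $\Sigma'\sim K_{C'}+\chi$, this gives $2\chi=0$. If $\chi=p-q$ on $C'$, it makes $2q-p$ effective. Both are impossible.
\end{proof}

\section{A proof of the main theorem}

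We keep the notation of Proposition \ref{residue} and start by interpreting $\epsilon_\eta$. The space $T_\xi\otimes T_{\chi-\xi}=\Hom(V_\xi,\CC^\Sigma/V_\xi)$ is the tangent space to the Grassmannian at $V_\xi$. Put $\phi_\eta(D)=d\log p_D(\eta)$. This function on halves is defined up to an additive constant, and it determines $\eta$.

Let $\eta=e\otimes u$, with $u$ lifted to $\CC^\Sigma$, and let $u_D\in V_\xi$ be the vector that agrees with $u$ on $D$. Then $\phi_\eta(D)=e(u_D)$, and the subspace $\{w+s\,e(w)u:w\in V_\xi\}$ has Pl\"ucker coordinates $p_D(1+s\phi_\eta(D))$ for all $s$. The vector equal to $u_D-u_{D^c}$ on $D$ and to zero on $D^c$ is $u-u_{D^c}$. So $(B_D^\xi)^{-1}u=u_D-u_{D^c}$, and by linearity
\begin{equation}\label{epsphi}
\epsilon_\eta(D)=\phi_\eta(D)-\phi_\eta(D^c)
\end{equation}
for all $\eta$.

Suppose that $\Sigma_\xi\simeq\Sigma_{\chi-\xi}$, as is the case for $\xi=\chi/2$. We can then identify $V_\xi$ with $V_{\chi-\xi}$, and it becomes isotropic for a diagonal form on $\CC^\Sigma$. Expanding $(u-u_D,u-u_{D^c})=0$ shows that $\phi_\eta(D)+\phi_\eta(D^c)$ is constant for $\eta=u\otimes u$. Hence in this case
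\begin{equation}\label{symm}
\epsilon_\eta=2\phi_\eta+\text{const}\quad\text{for symmetric }\eta,\qquad \epsilon_\eta=0\quad\text{for skew }\eta .
\end{equation}

An \emph{octahedron} $O$ consists of a set $F\subset\Sigma$ of $h-2$ points and four further points $q_1,\dots,q_4$. For $k=1,2,3$ it gives the half $D_k=F\cup\{q_k,q_4\}$ and the half $\overline D_k$ formed by $F$ and the two other points. For a function $\phi$ on halves put $\phi_k^\pm=\phi(D_k)\pm\phi(\overline D_k)$, and let $[\phi]_O$ be the class of $(\phi_1^+,\phi_2^+,\phi_3^+)$ in the plane $\CC^3/\CC(1,1,1)$. If $[\phi]_O=0$ for all $O$, then $\phi(A\cup\{p\})-\phi(A\cup\{q\})$ does not depend on $A$. In that case $\phi(D)=\sum_{p\in D}t_p$ for some $t\in\CC^\Sigma$, and we call $\phi$ \emph{affine}.

With suitable signs, the numbers $\pi_k=\pm p_{D_k}p_{\overline D_k}$ satisfy the Pl\"ucker relation $\pi_1+\pi_2+\pi_3=0$. Their ratio is the cross-ratio of $q_1,\dots,q_4$ after projection from $F$. These cross-ratios determine the configuration. By monodromy, if two of our configurations are inequivalent, then their cross-ratios differ on \emph{every} octahedron. The Pl\"ucker relation for $p_D(1+s\phi_\eta(D))$ gives, for $\phi=\phi_\eta$,
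\begin{equation}\label{plucker}
\sum_k\pi_k\phi_k^+=0,\qquad\text{and}\qquad \sum_k\pi_k\bigl((\phi_k^+)^2-(\phi_k^-)^2\bigr)=0\quad\text{if $\eta$ has rank one.}
\end{equation}
So $[\phi_\eta]_O$ lies on a line that is different for different cross-ratios. It vanishes exactly when the derivative of the cross-ratio along $\eta$ does.

The next lemma reduces the reconstruction of the covering to a statement about one character.

\begin{lem}\label{finish}
Under the assumptions of Proposition \ref{residue}, suppose that for each $x\in\Sigma'$ there is $p\in\Sigma$ with $[v_{\chi/2}(x)]=[v_{\chi/2}(p)]$. Then there is a unique isomorphism $k:C'\to C$ with $[v_a(k(x))]=[v_a(x)]$ for all $a\neq0$ and general $x$. It lifts to an isomorphism $X'\to X$.
\end{lem}

\begin{proof}
Write $\eta_{\chi/2}(x)=\lambda\eta_{\chi/2}(p)$. For $\xi\neq0,\chi$, Proposition \ref{residue} shows that $\eta=\eta_\xi(x)-\lambda\eta_\xi(p)$ satisfies $\epsilon_\eta=0$.

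If $\Sigma_\xi\simeq\Sigma_{\chi-\xi}$, then $\eta$ is skew by \eqref{symm}. So the symmetric product $v_\xi(x)\cdot v_{\chi-\xi}(x)$ is a multiple of $v_\xi(p)^2$. Otherwise, since $\phi_\eta(D)=\phi_\eta(D^c)$, the class $[\phi_\eta]_O$ lies on the two distinct lines attached to $\Sigma_\xi$ and $\Sigma_{\chi-\xi}$. Then $\phi_\eta$ is affine and invariant under complement, hence constant, and $\eta=0$. In both cases $[v_\xi(x)]=[v_\xi(p)]$.

Now fix a general $x\in C'$ and vary $\omega$ among the sections vanishing at $x$. There are only finitely many candidates for $p$, so one of them is a zero of all these sections. Thus $[v_\chi(x)]=[v_\chi(p)]$ as well. A point $p$ with these properties lies in $\Sigma$, and it is unique because the points of $\Sigma_{\chi/2}$ are distinct. We obtain a non-constant map $k:C'\to C$, which is an isomorphism as the genera are equal.

For each $a\neq0$, the map $k$ identifies the moving parts of the two systems $|K+a|$. By Lemma \ref{regular}(1), the moving parts of $|K\pm a|$ determine $a$. So $k^*$ maps $\ker f^*$ onto $\ker f'^*$, and $k$ lifts.
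\end{proof}

\begin{defn}
A pair $(\chi,\xi)$ of elements of $\hG$ is \emph{good} for $f$ if $\chi$ is regular on $C$, $\xi\neq0,\chi$, and $\Sigma_\xi\not\simeq\Sigma_{\chi-\xi}$ for a general $\Sigma\in|K+\chi|$.
\end{defn}

\begin{prop}\label{key}
Assume \textup{(S)} and let $(\chi,\xi)$ be good for $f$. Suppose that $g\geq6$, or that $g\geq4$ and $\chi$ is regular on $C'$. Then the conclusion of Lemma \ref{finish} holds.
\end{prop}

\begin{proof}
We use the superscripts $0,1,2$ for $\Sigma_{\chi/2},\Sigma_\xi,\Sigma_{\chi-\xi}$. The first configuration is its own Gale transform and the other two are not, so the three are pairwise inequivalent. A point $x\in\Sigma'$ gives the functions
\[
\phi^0=\phi_{\eta_{\chi/2}(x)},\qquad \phi^1=\phi_{\eta_\xi(x)},\qquad \phi^2(D)=-\phi^1(D^c).
\]
Each $\phi^i$ satisfies both equations \eqref{plucker} with $\pi=\pi^i$. By Proposition \ref{residue}, \eqref{epsphi} and \eqref{symm},
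\begin{equation}\label{three}
\phi^1+\phi^2=2\phi^0\quad\text{modulo constants.}
\end{equation}
Let $U$ be the span of the triples $(\phi^0,\phi^1,\phi^2)$ for $x\in\Sigma'$, each function being taken modulo constants.

We have $\dim U\geq4$, because $U$ surjects onto the span of the squares $v_{\chi/2}(x)^2$. Indeed, the vectors $v_{\chi/2}(x)$ span a space of dimension at least $h-1$, which suffices for $g\geq6$. If $\chi$ is regular on $C'$, they are $2h$ vectors in general position, and their squares span at least $2h-1\geq5$ dimensions.

\emph{Step 1: the affine triples have codimension at most one in $U$.} For each octahedron the classes $[\phi^i]_O$ lie on three distinct lines in a plane and satisfy \eqref{three}. So each of them is a fixed non-zero vector multiplied by one and the same linear form $\mu_O$ on $U$. By monodromy, the forms $\mu_O$ are either all zero or all non-zero. We show that in the second case they are proportional.

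Fix $F$ and five further points. Projection from $F$ gives, for $i=0,1$, a point of $\mathcal M_{0,5}$ and a linear map from $U$ to the tangent plane at that point. The five cross-ratios have differentials that pull back to non-zero multiples of the five corresponding forms $\mu_O$. The cotangent plane at $(q_1,\dots,q_5)$ is
\[
H^0\bigl(\PP^1,2K_{\PP^1}+\textstyle\sum q_l\bigr)=H^0(\PP^1,\mathcal O(1)),
\]
and the differential of the cross-ratio omitting $q_l$ is the section vanishing at $q_l$. So these five differentials form a copy of the configuration $(q_1,\dots,q_5)$. If the five forms $\mu_O$ spanned a plane, the configurations for $i=0$ and $i=1$ would be equivalent, which they are not. Hence the five forms are proportional.

Thus $\mu_O$ changes only by a scalar when one of the four points of $O$ is exchanged with a point outside $O$. Passing to Gale transforms and complements, the same holds for an exchange with a point of $F$. These moves connect all octahedra. So all $\mu_O$ are multiples of one form $\mu$, whose kernel consists of the affine triples.

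\emph{Step 2: all triples are affine.} Suppose $\mu\neq0$. By monodromy $\mu$ is non-zero on the triple of each $x\in\Sigma'$, and we scale these triples so that $\mu=1$. Fix one of them, $(\phi^i)$. Any other differs from it by an affine triple. By the definition of $\phi^2$ and by \eqref{three}, this difference is $(\ell,\ell,\ell)$ modulo constants, for one function $\ell(D)=\sum_{p\in D}t_p$.

Since $\ell_k^+$ does not depend on $k$, subtracting the quadratic equations \eqref{plucker} for $\phi^i$ and $\phi^i+\ell$ gives
\[
\sum_k\pi_k^i\bigl(2\phi_k^{i,-}\ell_k^-+(\ell_k^-)^2\bigr)=0,\qquad i=0,1,2.
\]
The vectors $\pi^i$ lie in a plane and are pairwise independent. We scale them so that $\pi^0+\pi^1+\pi^2=0$. Adding the three equations, we get
\[
\sum_k\Bigl(\sum_i\pi_k^i\phi_k^{i,-}\Bigr)\ell_k^-=0 .
\]
As $\dim U\geq4$, the vectors $t$ span at least three dimensions modulo constants. So the vectors $(\ell_1^-,\ell_2^-,\ell_3^-)$ span $\CC^3$ for some octahedron, and by monodromy for all. Hence $\sum_i\pi_k^i\phi_k^{i,-}=0$ for each $k$. By \eqref{three} this reads
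\[
(\pi_k^1-\pi_k^2)(\phi_k^{1,-}-\phi_k^{0,-})=0 .
\]

The first factor is non-zero for some $k$, hence by monodromy for all $k$ and all $O$. So $\phi^1-\phi^0$ takes equal values on any two halves with exactly $h-2$ common points. For $h\geq3$ such pairs connect all halves, so $\phi^1-\phi^0$ is constant. Then $[\phi^0]_O=[\phi^1]_O$ lies on two distinct lines and vanishes. This contradicts $\mu=1$.

\emph{Step 3.} For $x\in\Sigma'$ we now have $\phi^0=\phi^1=\ell$ modulo constants, with $\ell(D)=\sum_{p\in D}t_p$ and $t$ non-constant. By \eqref{plucker}, $\sum_k\pi_k^i(\ell_k^-)^2=0$ for $i=0,1$. Hence $(\ell_k^-)^2$ does not depend on $k$, that is,
\[
(t_{q_1}-t_{q_2})(t_{q_3}-t_{q_4})=0
\]
for any four distinct points. So $t$ is constant outside one point $p\in\Sigma$. This means that $\phi^0$ is a multiple of $\phi_{\eta_{\chi/2}(p)}$, so $[v_{\chi/2}(x)]=[v_{\chi/2}(p)]$ and Lemma \ref{finish} applies.
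\end{proof}

We next look for good pairs. We will need some notation for a bielliptic curve $\pi:Z\to E$ with involution $j$. We have $\pi_*\mathcal O_Z=\mathcal O_E\oplus(-\delta)$ and $K_Z=\pi^*\delta$, where $\deg\delta=g(Z)-1$. If $\deg M<\deg\delta$, every divisor in $|\pi^*M|$ is a pullback. For $L\in JZ$ let $\nu(L)$ be the least degree of a line bundle $M$ on $E$ with $L+\pi^*M$ effective. So $-\nu(L)$ is the largest degree of a line subbundle of $\pi_*L$. The function $\nu$ is even, invariant under $\pi^*JE$, zero exactly on $\pi^*JE$, and at most $1$ on $Z-Z$.

\begin{prop}\label{exist}
Let $n\geq9$. A good pair for $f$ exists in each of the following cases:
\begin{enumerate}
\item $\Cliff(C)\geq3$;
\item $\pi:C\to E$ is bielliptic, $g\geq11$ and $\hG\not\subset\pi^*JE$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\xi\neq0$ let $A_\xi$ be the space of linear forms on $H^0(2K+2\xi)$ that vanish on $V_\xi\cdot V_\xi$. A non-zero $\zeta\in A_\xi$ defines a non-split extension
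\[
0\to-\xi\to\cV\to K+\xi\to0,\qquad h^0(\cV)=h .
\]
Suppose that $\chi\neq\xi,2\xi$ is regular and $(\chi,\xi)$ is not good. Then $V_\xi$ is isotropic for a diagonal form on $\CC^\Sigma$. Since $\Sigma$ imposes independent conditions on $|2K+2\xi|$, this gives a non-zero $\zeta\in A_\xi$ vanishing on $\omega\cdot V_{2\xi-\chi}$. If $\dim A_\xi\leq1$, then $[\zeta]$ does not depend on $\omega$, and so
\begin{equation}\label{notgood}
\zeta(V_\chi\cdot V_{2\xi-\chi})=0,\qquad\text{equivalently}\qquad h^0(\cV\otimes(\chi-\xi))=h .
\end{equation}

(1) Here $g\geq7$ and $C$ has no $g^1_4$. By Lemma \ref{regular}, for each non-zero $a\in\hG$ either $a$ or $2a$ is regular. Let $\xi$ be regular and $0\neq\zeta\in A_\xi$. By Nagata's theorem \cite{Nag}, $\cV$ has a line subbundle $L$ of degree at least $(g-2)/2>2$. Then $L=K+\xi-F$ for some $F>0$, and $\zeta$ factors through restriction to $F$. From $h^0(L)+h^0(K-L)\geq h$ we get
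\[
h^0(L)\geq\tfrac12\deg L>1,\qquad h^0(F-\xi)\geq\tfrac12\deg F,\qquad \Cliff(L)\leq2 .
\]
Hence $h^0(F-\xi)=1$ and, as $\xi\notin C-C$, $\deg F=2$.

Write $\xi=F-F_1$, with $F_1$ effective and necessarily disjoint from $F$. Since there is no $g^1_4$, this expression is unique, so $F$ does not depend on $\zeta$. As $|K+\xi|$ has no base point, $\zeta$ does not factor through a single point, and $\dim A_\xi\leq1$.

If \eqref{notgood} holds, then $F-\chi$ is effective. Otherwise $V_\chi$ would surject onto the sections over $F$, and all of $V_{2\xi-\chi}$ would vanish on $F$, contrary to Lemma \ref{regular}(1).

Suppose that there is no good pair. If $3\xi\neq0$, put $\chi=-\xi$. If $3\xi=0$, take a regular $\chi\notin\langle\xi\rangle$. In either case both $F-\chi$ and $F+\chi$ are effective. Since $h^0(2F)=1$, their divisors add up to $2F$. So the first one meets $F$, and $\chi\in C-C$. This is a contradiction.

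(2) We first find $\xi\in\hG$ with $\nu(\xi)\geq3$. Take $a\in\hG\setminus\pi^*JE$ and suppose that $\nu(2^ia)\leq2$ for all $i\geq0$. Then $2^ia\sim F_i$ modulo $\pi^*\Pic(E)$, with $F_i$ effective of degree $4$. The divisor $2F_i+jF_{i+1}$ lies in some $|\pi^*M|$ with $\deg M=6<h$, so it is $j$-invariant. Thus $F_{i+1}-jF_{i+1}=2(F_i-jF_i)$ for all $i$. The coefficients are bounded, so $F_0=jF_0$ and $2a\in\pi^*JE$. This is impossible, as $a$ has odd order.

For such $\xi$, the bundle $\cW=\pi_*(K+\xi)$ has rank $2$ and Harder--Narasimhan slopes $h-k$ and $k$, where $3\leq k\leq h/2$. On an elliptic curve, multiplication of sections is surjective for bundles with all slopes greater than $2$ \cite[Theorem 2.1]{But}. So $\Sym^2V_\xi\to H^0(\Sym^2\cW)$ is onto. Comparing determinants gives the exact sequence
\[
0\to\Nm_\pi\xi\to\Sym^2\cW\to\pi_*(2K+2\xi)\to0 .
\]
Hence $\dim A_\xi\leq1$, and $A_\xi=0$ unless $\Nm_\pi\xi=0$. If $\Nm_\pi\xi=0$, then $\pi^*\cW$ is an extension of $K+\xi$ by $-\xi$ in which all sections lift. It is non-split, since its slopes are less than $2h$. So $\cV=\pi^*\cW$.

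Choose a regular $\chi\neq2\xi$ with $\chi-\xi\notin\pi^*JE$, using Lemma \ref{regular}. If $3\xi\neq0$, take $\chi=-\xi$. If $3\xi=0$ and there is a non-zero $e\in\hG\cap\pi^*JE$, take $\chi=e-\xi$. Otherwise take any regular $\chi\notin\langle\xi\rangle$, which exists as $C$ is not trigonal.

The slopes of $\pi_*(\chi-\xi)$ are $-l$ and $l-h$, with $1\leq l\leq h/2$. Those of $\cW\otimes\pi_*(\chi-\xi)$ are then $\pm(h-k-l)$ and $\pm(k-l)$. This bundle has at most $h-2\min(k,l)$ independent sections if $k\neq l$, and at most $h-2k+4$ if $k=l$. Both numbers are less than $h$. So \eqref{notgood} fails, and $(\chi,\xi)$ is good.
\end{proof}

When $\hG\subset\pi^*JE$, all Prym-canonical maps factor through $E$, and a different argument is needed.

\begin{prop}\label{biell}
Let $f$ and $f'$ be $G$-coverings with equivariantly identified polarised Prym varieties, and let $H\subset G$ have order at least $9$. Suppose that $Y=X/H$ and $Y'=X'/H$ are bielliptic of genus at least $11$, and that $X\to Y$ and $X'\to Y'$ are pulled back from unramified coverings of the elliptic curves. Then there is a $G$-equivariant isomorphism $X'\to X$.
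\end{prop}

\begin{proof}
Put $N=g(X)-1\geq90$. The curves $X$ and $X'$ are bielliptic. Their bielliptic involutions $j$ and $j'$ are unique by the Castelnuovo--Severi inequality, so they commute with $G$. They act as $-1$ on the common Prym variety $Q=\sum_{\sigma\in H}\im(1-\sigma)$ of $X\to Y$ and $X'\to Y'$. Let $\pi:X\to E$ be the quotient by $j$. Fix $1\neq\sigma\in H$ and consider the $G$-equivariant map
\[
\gamma:X'\to Q\subset JX,\qquad \gamma(y)=(1-\sigma)(y-j'y).
\]
It sends the $2N$ fixed points of $j'$ to $0$. Its degree with respect to the theta divisor is the trace of $4(2-\sigma-\sigma^{-1})$ on the tangent space of $Q$, which is $8N$.

\emph{Step 1: a correspondence of small bidegree.} Let $L_0=\pi^*M+jx_1+\dots+jx_{N-10}$, where $\deg M=5$ and $M$ and the points $x_i\in X$ are general. Let $m$ be the value of $h^0(L_0+\gamma(y))$ for general $y$. Since the $x_i$ are general, $m=h^0(\pi^*M+\gamma(y))$. By Riemann's singularity theorem, $m$ is the multiplicity of the theta divisor along the curve $L_0+\gamma(X')$. So some derivative of order $m$ of the theta function gives a non-zero section of a line bundle of degree $8N$ on $X'$. It vanishes at each point $y$ to order at least $h^0(L_0+\gamma(y))-m$.

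At the fixed points of $j'$ we have $h^0\geq5$. So $2N(5-m)\leq8N$, and $m\geq1$. The bundle $\pi_*\gamma(y)$ has degree $-N$ and its twist by a general $M$ has a section. Hence it is unstable, $\nu:=\nu(\gamma(y))\leq4$, and $m=5-\nu$. Its unique maximal line subbundle gives a unique effective divisor $F_y$ of degree $2\nu$ with $F_y\sim\gamma(y)$ modulo $\pi^*\Pic(E)$. By minimality, $F_y$ contains no fibre of $\pi$.

Let $\cF\subset X'\times X$ be the divisor swept out by the $F_y$ for general $y$, with the components $X'\times\{x\}$ removed. It is invariant under the diagonal action of $G$. It induces a homomorphism $\alpha:JX'\to JX$ that differs from the one induced by $\gamma$ by a map to $\pi^*JE$. As $\pi^*JE$ is orthogonal to $Q$, the analytic trace of $\alpha^\dagger\alpha$ is at least $8N$. In particular $\cF\neq0$.

Let $d\leq2\nu$ be the degree of $\cF$ over $X'$, and let $d'$ be the degree of $\cF_{\mathrm{red}}$ over $X$. If $x_i\in F_y$, then $F_y+jx_i$ contains a fibre of $\pi$, so $h^0(L_0+\gamma(y))\geq m+1$. This gives $(N-10)d'$ further zeros of our section. Therefore $Nd+(N-10)d'\leq8N$, and since $N\geq90$,
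\begin{equation}\label{eight}
d+d'\leq8 .
\end{equation}

\emph{Step 2: an invariant graph.} The image of $F_y$ in $Y$ is linearly equivalent to the pullback of a divisor of degree $\nu\leq4$ from the elliptic quotient of $Y$. So it is invariant under the bielliptic involution. Let $H$ and $j$ act on the second factor of $X'\times X$. Then for each component $Z$ of $\cF$, the total multiplicities of $\cF$ on the orbits $HZ$ and $jHZ$ are equal. These orbits are distinct: otherwise $jZ=Z$, because $|H|$ is odd, and $F_y$ would contain a fibre of $\pi$. So the components of $\cF$, counted with multiplicity, fall into pairs of distinct curves of equal bidegree. In particular $d'\geq2$ and $d\in\{2,4,6\}$.

Suppose that $\cF$ is reduced. It then defines a map from $X$ to the symmetric product $X'^{(d')}$ whose image is not contained in the diagonal. The diagonal has class $2((d'+N)\mathbf x-\theta)$ \cite[VIII.5]{ACGH}, and the classes $\mathbf x$ and $\theta$ have degrees $d$ and $\tr(\alpha^\dagger\alpha)$ on $X$. So $8N\leq d(N+d')\leq6(N+6)$, which is false.

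Hence $\cF$ is not reduced, and $d\geq4$. If $d=4$, there are two pairs, so $\cF$ is a sum of four curves of degree $1$ over $X'$, counted with multiplicity. If $d=6$, then $d'=2$ by \eqref{eight}, so $\cF_{\mathrm{red}}$ consists of two curves of degree $1$ over $X$. In both cases the components are graphs of isomorphisms. All $G$-orbits have odd size, so $G$ preserves one of the components.
\end{proof}

For hyperelliptic base curves we adapt the final step of the proof in \cite{BS25}.

\begin{prop}\label{hyper}
If $G$ is non-cyclic and $C$ is hyperelliptic, then $f$ is the only point of its fibre of $\cP_g^G$.
\end{prop}

\begin{proof}
Let $f'$ have the same Prym variety. By Lemma \ref{group}, an involution in $\Gamma$ equals both $-j$ and $-j'$, for lifts $j,j'$ of the hyperelliptic involutions. All lifts are conjugate, so they all have fixed points. Hence $\im(1+j)\subset P$ is the Jacobian of $X_0=X/j$ with twice its principal polarisation, and likewise for $X_0'=X'/j'$. By the Torelli theorem, there is an isomorphism $k:X_0'\to X_0$ inducing $\pm1$ on this subvariety.

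Let $1\neq H\subsetneq G$. The curve $X_H=X/\langle H,j\rangle$ has genus $([G:H]-1)(g-1)/2\geq1$. The covering $X_0\to X_H$ has no non-trivial Galois subcovering, so $JX_H$ embeds in $JX_0$ \cite[Proposition 11.4.3]{BL}, as the image of $\sum_{\sigma\in H}\sigma$. The Abel--Jacobi map of $X_0$ followed by the dual of this embedding is the map $X_0\to X_H\subset JX_H$. So $k$ descends to an isomorphism $X'_H\to X_H$.

Therefore $k$ lifts to an isomorphism $X'\to X$ of the Galois closures, which conjugates $H$ to $H$. The two lifts of $k$ differ by $j$, so either of them works for all $H$. The proper subgroups generate $G$, so the coverings are isomorphic.
\end{proof}

We can now prove Theorem \ref{intro1}.

\begin{thm}\label{main}
Let $G$ be an abelian group of odd order $n_1n_2$, with $n_1\geq9$ and $n_2\geq5$. Then $\cP_g^G$ is injective for all $g\geq3$, and also for $g=2$ if $G$ is not cyclic. Every non-cyclic abelian group of odd order outside the list \eqref{five} has an order of this form.
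\end{thm}

\begin{proof}
The order of a non-cyclic group of odd order is divisible by the square of an odd prime. Such an odd number has the required form unless it is $9$, $25$, $27$ or $49$. This gives the last assertion. The case $g=2$ follows from Proposition \ref{hyper}.

Let $g\geq3$, and let $f$ and $f'$ have the same Prym variety. By Lemma \ref{group} we may take the identification to be $G$-equivariant. Choose $H\subset G$ of order $n_1$. The curves $Y=X/H$ and $Y'=X'/H$ have genus $n_2(g-1)+1\geq11$. The $H$-coverings $X\to Y$ and $X'\to Y'$ have the same Prym variety $\sum_{\sigma\in H}\im(1-\sigma)$.

We claim that $\Cliff(Y)\geq3$ or $Y$ is bielliptic. A curve of Clifford index at most $2$ has gonality at most $4$ or is a smooth plane sextic \cite{ELMS}, and a plane sextic has genus $10$. If $Y$ has gonality at most $4$ and is not bielliptic, its pencil of minimal degree is unique by the Castelnuovo--Severi inequality. So $G/H$ acts on $\PP^1$, through a cyclic group as its order is odd, and thus fixes a point. It acts freely on the fibre over that point, which is impossible since $n_2\geq5$. The claim follows, and it also holds for $Y'$. In particular, neither curve is hyperelliptic.

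If neither $H$-covering has a good pair, then Proposition \ref{exist} shows that Proposition \ref{biell} applies, and $f\simeq f'$. Otherwise, by symmetry, we may assume that $X\to Y$ has one. Proposition \ref{key} gives an isomorphism $k:Y'\to Y$ that lifts to $X'\to X$. By its uniqueness, $k$ commutes with $G/H$. The group $G$ consists of all lifts of elements of $G/H$, so the lift of $k$ conjugates $G$ to $G$. Hence $f\simeq f'$.
\end{proof}

\section{Prym map of coverings with a small Galois group}

In this section we treat all non-cyclic abelian groups of odd order, including those in \eqref{five}. Propositions \ref{key} and \ref{exist} already cover curves of Clifford index at least $3$. Such curves exist only for $g\geq7$, so we first collect some facts about general curves of any genus $g\geq3$.

\begin{lem}\label{general}
Let $C$ be a general curve of genus $g\geq3$, and let $\Lambda\subset JC$ be a subgroup isomorphic to $\ZZ_p\times\ZZ_p$, for an odd prime $p$.
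\begin{enumerate}
\item For each $m$, the locus of $M\in\Pic^h(C)$ with $\sum_{a\in\Lambda}h^0(M+a)\geq m$ has codimension at least $m$, and is empty if $m>g$.
\item If $g\geq4$ and $\deg L=2$, then $L+a$ is effective for at most two $a\in\Lambda$.
\item All non-zero elements of $\Lambda$ are regular.
\end{enumerate}
\end{lem}

\begin{proof}
The monodromy on $JC[p]$ is the full symplectic group, so the pairs $(C,\Lambda)$ form two irreducible families, according to whether $\Lambda$ is isotropic. Degenerate $C$ to a rational curve with elliptic tails $E_1,\dots,E_g$, and choose $\Lambda\subset\prod E_i$ projecting isomorphically to each $E_i[p]$. The Weil pairing on $\Lambda$ is a sum of $g$ arbitrary non-zero terms in $\ZZ_p$, so both families specialise to such pairs.

In the limit, the sum of the translates of the theta divisor by $\Lambda$ has normal crossings. Semicontinuity and Riemann's singularity theorem give (1). The Abel--Jacobi curve specialises to the union of the coordinate axes. So limits of points of $C+C$ and of $C-C$ have at least $g-2$ zero coordinates. Distinct elements of $\Lambda$ differ in every coordinate. This gives $\Lambda\cap(C-C)=\{0\}$, and also (2), since $3(g-2)>g$.

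As $C$ has no automorphisms, (3) follows from Lemma \ref{regular} for $g\geq5$. For $g=4$ at most two points $\chi$ have $K+\chi=2g^1_3$, while the monodromy is transitive on the points of order $p$. For $g=3$, an imprimitive monodromy group of the pencil $|K+\chi|$ would give an involution of $C$. The alternating group allows at most six branch points, hence at most three moduli.
\end{proof}

\begin{lem}\label{inequiv}
In the situation of Lemma \ref{general}, let $\chi,\xi$ generate $\Lambda$. If $g\geq4$, then $\Sigma_\xi\not\simeq\Sigma_{\chi-\xi}$. If $g=3$, then $\Sigma_\xi\not\simeq\Sigma_{\chi/2}$.
\end{lem}

\begin{proof}
Put $\psi=\chi-\xi$ if $g\geq4$, and $\psi=\chi/2$ if $g=3$. Suppose that $\Sigma_\xi\simeq\Sigma_\psi$ for general $\omega$. The equivalence is unique, so it is given by a matrix $A(\omega):V_\xi\to V_\psi$ of homogeneous polynomials without a common factor. By continuity, for every $\omega\neq0$ and all $s,t\in V_\xi$, the section $s\cdot At-t\cdot As$ is divisible by $\omega$.

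The matrix $A$ is not constant, because $|K+\xi|$ and $|K+\psi|$ are different base point free systems. So $\det A$ vanishes on a hypersurface in $|K+\chi|$, of dimension $g-3$. Let $\Sigma$ now be a general member of a component of this hypersurface, so that $A\neq0$ there. Let $F$ be the largest subdivisor of $\Sigma$ on which $\ker A$ vanishes. Then $\im A$ vanishes on $F'=\Sigma-F$. Hence $h^0(K+\xi-F)$ and $h^0(K+\psi-F')$ are positive, and their sum is at least $h$.

Let $g=3$. If $F$ or $F'$ had degree at least $3$, then $\chi-\xi$ or $\chi/2$ would lie in $C-C$. So $\deg F=2$, and the four classes $F$, $F-\chi$, $F-\xi$, $F-\chi/2$ are effective. This contradicts Lemma \ref{general}(1).

Let $g\geq4$. By the symmetry between $(F,\xi)$ and $(F',\psi)$ we may assume that $\deg F\leq h$. We have $K+\psi-F'=F-\xi$, so Riemann--Roch gives $2h^0(F-\xi)\geq\deg F$.

If $h^0(F-\xi)=1$, then $\deg F=2$. There are only finitely many such $F$, because $|K+\xi|$ is birational. So $F$ is fixed and imposes only one condition on $|K+\chi|$. Then $F$, $F-\xi$ and $F-\chi$ are effective, contrary to Lemma \ref{general}(2).

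If $h^0(F-\xi)\geq2$, write $\Sigma=D+D'$ with $D\geq F$ and $\deg D=h$. As $\Sigma$ varies, the classes of $D$ fill a locus of codimension at most $h^0(D)+h^0(D')+1$ in $\Pic^h(C)$. On this locus
\[
h^0(D)+h^0(D-\chi)+h^0(D-\xi)\geq h^0(D)+h^0(D')+2,
\]
contrary to Lemma \ref{general}(1).
\end{proof}

\begin{thm}\label{small}
Let $G$ be a non-cyclic abelian group of odd order and let $g\geq2$.
\begin{enumerate}
\item If $C$ is hyperelliptic or $\Cliff(C)\geq3$, then every $G$-covering of $C$ is the only point of its fibre of $\cP_g^G$.
\item The map $\cP_g^G$ is injective on a dense open subset of $\cR_g^G$.
\end{enumerate}
\end{thm}

\begin{proof}
The hyperelliptic case of (1) is Proposition \ref{hyper}. If $\Cliff(C)\geq3$, any other covering in the fibre puts us in setting (S) by Lemma \ref{group}, and Propositions \ref{exist} and \ref{key} apply.

For (2) we may assume $g\geq3$. Let $f$ and $f'$ be coverings of general curves with the same Prym variety, and let $\chi,\xi$ generate a subgroup $\ZZ_p\times\ZZ_p$ of $\hG$. By Lemma \ref{general}, $\chi$ is regular on both curves. If $g\geq4$, the pair $(\chi,\xi)$ is good by Lemma \ref{inequiv}, and Proposition \ref{key} applies.

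Let $g=3$. Choose halves $D_1,D_2,D_3$ representing the three partitions of $\Sigma$. For $a\in\{\xi,\chi/2\}$ put $B_i^a=B_{D_i}^a$, and define $B_i'^a$ in the same way from $\Sigma'$. The determinant is a quadratic form on $T_a\otimes T_{\chi-a}$, and we write $(\cdot,\cdot)$ for its bilinear form. The eight sums $\pm B_1^a\pm B_2^a\pm B_3^a$ are non-zero multiples of the rank one tensors $\eta_a(q)$, $q\in\Sigma$, and each $q$ occurs. So the $B_i^a$ are pairwise orthogonal, and the non-zero numbers $\Delta_i^a=\det B_i^a$ add up to zero. Their ratio is the cross-ratio of $\Sigma_a$. By Lemma \ref{inequiv} the vectors $\Delta^\xi$ and $\Delta^{\chi/2}$ are not proportional, so the three quotients $\Delta_i^\xi/\Delta_i^{\chi/2}$ are distinct.

We have $\epsilon_\eta(D_i)=2(B_i^a,\eta)/\Delta_i^a$. Applying Proposition \ref{residue} in both directions, we see that
\[
t_{il}=\frac{(B_i^a,B_l'^a)}{\Delta_i^a}\qquad\text{and}\qquad\frac{(B_i^a,B_l'^a)}{\Delta_l'^a}
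\]
do not depend on $a$. So $t_{il}\neq0$ implies $\Delta_i^\xi/\Delta_i^{\chi/2}=\Delta_l'^\xi/\Delta_l'^{\chi/2}$. The matrix $(t_{il})$ is invertible, because for $a=\chi/2$ both triples are bases of $\Sym^2T_{\chi/2}$. After renumbering it is therefore diagonal.

Thus $B_i'^{\chi/2}=t_{ii}B_i^{\chi/2}$, and $\Delta_i'^a=t_{ii}^2\Delta_i^a$ for both values of $a$. The two equations $\sum_it_{ii}^2\Delta_i^a=0$ force $t_{11}^2=t_{22}^2=t_{33}^2$. Hence each $\eta_{\chi/2}(x)$, $x\in\Sigma'$, is a multiple of some $\eta_{\chi/2}(q)$, $q\in\Sigma$. Lemma \ref{finish} gives $f\simeq f'$.
\end{proof}

\end{document}
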